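\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Ces\`aro means on a paraboloid from two Poisson kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal polynomials, Ces\`aro means, Poisson kernel, paraboloid}
\subjclass[2020]{42C05, 42C10, 33C50}

\begin{abstract}
We give a short proof of Xu's theorems on the positivity and the convergence of the Ces\`aro means of Fourier orthogonal series on the surface of a paraboloid and on the solid paraboloid. The generating function of the reproducing kernels is an average of a product of two one-variable Poisson kernels. Convergence follows from this by the Cauchy--Schwarz inequality and Cauchy's formula, and a beta integral reduces positivity to a classical inequality of Gasper. The proof needs neither the product formula on the parabolic domain nor asymptotic estimates of Jacobi polynomials. It also removes the hypothesis that links the exponents of the weight function.
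\end{abstract}

\maketitle

\section{Introduction}

On the unit sphere, the addition formula turns questions on the summability of spherical harmonic expansions into questions on Gegenbauer series. Equivalently, the generating function of the reproducing kernels is a Poisson kernel that depends on a single variable. A similar reduction is available on the unit ball \cite{X99, X15}; see \cite{DaiX} for an account of both theories.

The paraboloid has been less tractable. Orthogonal bases on the surface
$$
 \VV_0^{d+1}=\{(x,t): \|x\|^2=t,\ 0\le t\le 1,\ x\in\RR^d\}
$$
and on the solid $\VV^{d+1}$ that it bounds were given in \cite{OX}, and the Fourier series were studied by Xu \cite{X}. His weight functions are $t^\beta(1-t)^\gamma$ with $\beta\ge-\frac12$ on the surface, and $t^\beta(1-t)^\gamma(t-\|x\|^2)^{\mu-\frac12}$ with $\beta,\mu\ge0$ on the solid. Put $\alpha=\beta+\frac{d-1}2$ in the first case and $\alpha=\beta+\mu+\frac{d-1}{2}$ in the second. The main result, \cite[Theorems 3.10 and 4.10]{X}, says that if $\gamma\ge\alpha$, then the Ces\`aro $(C,\delta)$ means
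\begin{itemize}
\item are positive operators for $\delta\ge 2\alpha+\gamma+4$;
\item converge in $L^p$, $1\le p<\infty$, and uniformly for continuous functions, for $\delta>\alpha+\gamma+\frac32$.
\end{itemize}
Convergence at the points with $t=1$ holds for all $\gamma>-1$ \cite[Theorems 3.9 and 4.9]{X}.

The proof in \cite{X}, the only one we know, has four stages. The problem is first moved to the parabolic domain $\{x_1^2\le x_2\le1\}$ by an operator whose boundedness requires the estimate of a fourfold integral. It is then moved to a corner of that domain by the product formula of Koornwinder and Schwartz \cite{KS}, which is the source of the condition $\gamma\ge\alpha$. At the corner, zu Castell, Filbir and Xu \cite{CFX} derive a closed formula from Koornwinder's addition formula for Jacobi polynomials. Finally, they expand the Ces\`aro kernel in Jacobi polynomials and estimate the resulting triple integrals case by case.

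We replace these stages by one identity. The orthogonal polynomials on the paraboloid have the form $t^{m/2}q_j(t)Y(x/\sqrt t)$, where $q_j$ has degree $j$ and $Y$ has degree $m$. Such a polynomial has degree $n=m+j$. If we put $t=\|x\|^2$ and regard it as a polynomial on the ball, its degree is $N=m+2j$. Hence
$$
  r^{2n}=r^{N}\,r^{m},
$$
so that the Poisson operator of the paraboloid is the Poisson operator of a ball followed by that of a sphere. Both factors are explicit. Their product can be estimated for complex $r$ in a few lines, and this gives convergence. The condition $\gamma\geq\alpha$ plays no role, and we obtain all the results above with $\gamma\ge-\frac12$ in its place.

Apart from textbook facts on Gegenbauer polynomials and spherical harmonics, we quote only Gasper's one-variable inequality \cite{Ga}. It is used for positivity alone, as it is in \cite{CFX} and hence in \cite{X}. Several other ingredients are known, and we reprove them. The basis is from \cite{OX}, and the passage to the parabolic domain is from \cite{X}. Lemma \ref{lem:beta} and the use of orthogonality in Proposition \ref{prop:transfer} come from \cite{X15}. Lemma \ref{lem:add} is an integrated form of a formula of Koornwinder \cite{K}; see also \cite{X15}. Treating positivity through generating functions is classical \cite{A}, and bounding summability means through a semigroup at complex times is a familiar method \cite{CCO, Kr}. What we add is the factorization in Theorem \ref{thm:gen} and its estimate in Proposition \ref{prop:key}.

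All the analysis is in Section 2, which treats a kernel on the parabolic domain. Section 3 deduces the theorem on the surface, and Section 4 the theorem on the solid paraboloid.

\section{Kernels on the parabolic domain}

\subsection{Gegenbauer polynomials}
For $\sigma>-\frac12$, let $\omega_\sigma$ be the probability measure on $[-1,1]$ with density proportional to $(1-x^2)^{\sigma-\frac12}$. Let $\omega_{-1/2}$ have mass $\frac12$ at each of $\pm1$. The odd moments of $\omega_\sigma$ vanish, and the moment of order $2k$ is $(\frac12)_k/(\sigma+1)_k$.

Put $D_r(x)=1-2rx+r^2$. For $\sigma\ge0$ and complex $r$ with $|r|<1$, the Poisson kernel is
$$
 \CP_r^\sigma(x)=\frac{1-r^2}{D_r(x)^{\sigma+1}}=\sum_{n=0}^\infty Z_n^\sigma(x)r^n,\qquad -1\le x\le1 .
$$
Here $Z_n^\sigma=\frac{n+\sigma}{\sigma}C_n^\sigma$ is a multiple of the Gegenbauer polynomial, and its coefficients are polynomials in $\sigma$. We use the following standard facts \cite{DaiX, Sz}. First, $|Z_n^\sigma(x)|\le Z_n^\sigma(1)$ and
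$$
 \int Z_n^\sigma Z_m^\sigma\dd\omega_\sigma=Z_n^\sigma(1)\delta_{n,m},\qquad\quad
 \int D_r^{-\sigma}\dd\omega_\sigma=1 .
$$
Second, Gegenbauer's product formula holds:
\begin{equation}\label{eq:prod}
 \int Z_m^\sigma\Big(ua+b\sqrt{1-u^2}\sqrt{1-a^2}\Big)\dd\omega_{\sigma-\frac12}(b)=\frac{Z_m^\sigma(u)Z_m^\sigma(a)}{Z_m^\sigma(1)} .
\end{equation}
Third, for $k\ge2$ and $\sigma=\frac{k-2}2$, the space $\CH_m^k$ of spherical harmonics of degree $m$ has the reproducing kernel $Z_m^{\sigma}(\la\xi,\eta\ra)$ with respect to the normalized measure on $\Sph^{k-1}$. Under this measure, $\eta\mapsto\la\xi,\eta\ra$ has distribution $\omega_\sigma$.

Gasper's theorem \cite{Ga} states that, for $a\ge b\ge-\frac12$, the $(C,a+b+2)$ means of the series $\sum_k p_k(1)p_k(y)$ are nonnegative on $[-1,1]$. Here $p_k$ are the orthonormal Jacobi polynomials for $(1-y)^a(1+y)^b$. We need only the case $(a,b)=(\sigma-\frac12,-\frac12)$. With $y=2x^2-1$ it says that, for $\sigma\ge0$ and $-1\le x\le1$,
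\begin{equation}\label{eq:gasper}
 (1-w)^{-\sigma-2}\sum_{k=0}^\infty Z_{2k}^\sigma(x)w^k\quad\text{has nonnegative Taylor coefficients.}
\end{equation}

We write $\EE$ for the integral over all the random variables present. A subscript lists the variables that are integrated while the others stay fixed.

\begin{lem}\label{lem:beta}
{\rm (i)} Let $p,q>0$, and let $y\in[0,1]$ have the beta distribution with density proportional to $y^{p-1}(1-y)^{q-1}$. For $x,x'\in[-1,1]$ and $-1<r<1$,
$$
 D_r(x)^{-p}D_r(x')^{-q}=\EE_y\,D_r\big(yx+(1-y)x'\big)^{-p-q}.
$$
{\rm (ii)} Let $0\le\kappa\le\alpha$. For each probability measure $\rho$ on $[-1,1]$ there is a probability measure $\rho'$ on $[-1,1]$ such that $\int Z_m^\kappa\dd\rho=\int Z_m^\alpha\dd\rho'$ for all $m$.
\end{lem}

\begin{proof}
For $A,B>0$, the substitution $y\mapsto yA/(yA+(1-y)B)$ in the beta integral gives $A^{-p}B^{-q}=\EE_y(yA+(1-y)B)^{-p-q}$. Since $D_r(x)$ is affine in $x$, this proves (i).

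For (ii) we may assume $\kappa<\alpha$. Take $p=\kappa+1$ and $q=\alpha-\kappa$. Let $x$ and $x'$ have distributions $\rho$ and $\omega_q$, with $x,x',y$ independent, and let $\rho'$ be the distribution of $yx+(1-y)x'$. As $\EE D_r(x')^{-q}=1$, part (i) gives $\int\CP_r^\kappa\dd\rho=\int\CP_r^\alpha\dd\rho'$. Now compare powers of $r$.
\end{proof}

\subsection{The generating function}
For the rest of this section we fix $\alpha\ge0$, $\gamma>-1$ and $t\in[0,1]$, and we assume that
\begin{equation}\label{eq:hyp}
 \gamma\ge-\tfrac12\qquad\text{or}\qquad t=1 .
\end{equation}
Put $\lambda=\alpha+\gamma+1$, so that $\lambda>\alpha$. Constants $c$ depend only on $\alpha$, $\gamma$ and $\delta$.

Let $\tau$ be the probability measure on $[0,1]$ with density proportional to $s^\alpha(1-s)^\gamma$. Let $\phi_{m,j}(s)$ be the function $s^{m/2}P_j^{(\alpha+m,\gamma)}(1-2s)$ normalized in $L^2(\tau)$, where $P_j^{(a,b)}$ is the Jacobi polynomial. For each $m$, the functions $\phi_{m,j}$, $j\ge0$, are orthonormal in $L^2(\tau)$. Our object of study is
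\begin{equation}\label{eq:Gn}
 G_n(s,u)=\sum_{m+j=n}\phi_{m,j}(t)\phi_{m,j}(s)Z_m^\alpha(u),\qquad 0\le s\le1,\quad -1\le u\le1 .
\end{equation}
This is the reproducing kernel of the parabolic domain at the points $(\sqrt t,t)$ and $(\sqrt s\,u,s)$, but we need only its definition.

Let $s,u,v,a,b$ be independent random variables with distributions $\tau$, $\omega_\alpha$, $\omega_\gamma$, $\omega_\alpha$, $\omega_{\alpha-\frac12}$, respectively. Put $u'=ua+b\sqrt{1-u^2}\sqrt{1-a^2}$ and
$$
 z=\sqrt{ts}\,u+\sqrt{(1-t)(1-s)}\,v,\qquad z'=\sqrt{ts}\,u'+\sqrt{(1-t)(1-s)}\,v .
$$
All three lie in $[-1,1]$. If $\gamma<-\frac12$, then $t=1$, so $v$ does not occur and we set $v=0$.

The sum in \eqref{eq:Gn} has a closed form if it is taken over $m+2j=N$ instead.

\begin{lem}\label{lem:add}
For $N=0,1,2,\ldots$,
\begin{equation}\label{eq:add}
 \sum_{m+2j=N}\phi_{m,j}(t)\phi_{m,j}(s)Z_m^\alpha(u)=\EE_v\, Z_N^\lambda(z).
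\end{equation}
\end{lem}

\begin{proof}
First let $\alpha$ and $\gamma$ be nonnegative integers, and put $k=2\alpha+2$ and $l=2\gamma+2$. Write the points of $\Sph^{k+l-1}$ as $(\sqrt s\,\eta,\sqrt{1-s}\,\eta')$ with $\eta\in\Sph^{k-1}$ and $\eta'\in\Sph^{l-1}$. The normalized surface measure is then $\mathrm{d}\tau(s)\dd\eta\dd\eta'$.

Let $Y$ run through an orthonormal basis of $\CH_m^k$. The functions $\phi_{m,j}(s)Y(\eta)$ with $m+2j\le N$ are orthonormal, and they span the polynomials of degree at most $N$ in $\sqrt s\,\eta$. These are exactly the $O(l)$-invariant polynomials of degree at most $N$ on the sphere. Hence the functions with $m+2j=N$ form an orthonormal basis of the $O(l)$-invariant subspace of $\CH_N^{k+l}$. The reproducing kernel of this subspace is therefore the left side of \eqref{eq:add}, with $u=\la\xi,\eta\ra$ and with $(\sqrt t\,\xi,\sqrt{1-t}\,\xi')$ as the other point. It is also the average over $\eta'$ of the reproducing kernel of $\CH_N^{k+l}$, which is the right side.

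For fixed $N,t,s,u$, both sides of \eqref{eq:add} are rational functions of $(\alpha,\gamma)$, because the moments of $\tau$ and $\omega_\gamma$ are. Their denominators do not vanish for $\alpha,\gamma>-1$. They agree at all pairs of nonnegative integers, and so they are identical.
\end{proof}

For $g\in C[-1,1]$ define $T_rg(u)=\EE_{a,b}[\CP_r^\alpha(a)g(u')]$. By \eqref{eq:prod} and orthogonality,
\begin{equation}\label{eq:Tr}
 T_rZ_m^\alpha=r^mZ_m^\alpha,\qquad\text{and hence}\qquad \|T_rg\|_{L^2(\omega_\alpha)}\le\|g\|_{L^2(\omega_\alpha)} .
\end{equation}

\begin{thm}\label{thm:gen}
For $|r|<1$,
\begin{equation}\label{eq:gen}
 \sum_{n=0}^\infty G_n(s,u)\,r^{2n}=\EE_{v,a,b}\big[\CP_r^\alpha(a)\,\CP_r^\lambda(z')\big].
\end{equation}
\end{thm}

\begin{proof}
Expand $\CP_r^\lambda(z')=\sum_N r^NZ_N^\lambda(z')$. Integrate over $v$ by \eqref{eq:add}, and then over $a,b$ by \eqref{eq:Tr}. The right side of \eqref{eq:gen} becomes
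$$
 \sum_{N=0}^\infty r^N\sum_{m+2j=N}r^m\phi_{m,j}(t)\phi_{m,j}(s)Z_m^\alpha(u).
$$
This series of polynomials in $r$ converges locally uniformly in the unit disk, so we may collect equal powers. It remains to note that $N+m=2(m+j)$.
\end{proof}

To estimate \eqref{eq:gen} we need two properties of $z$ and $z'$.

\begin{lem}\label{lem:z}
{\rm (i)} Both $z$ and $z'$ have distribution $\omega_\lambda$, and $z'$ is independent of $a$.

{\rm (ii)} $\arccos z\le\arccos z'+\arccos a$.
\end{lem}

\begin{proof}
(i) When \eqref{eq:add} is integrated over $u$ and $s$, only the term $m=j=0$ survives. Thus $\EE Z_N^\lambda(z)=\delta_{N,0}$, and $z$ has the same moments as $\omega_\lambda$. In the same way, integrating \eqref{eq:prod} over $u$ shows that $u'$ has distribution $\omega_\alpha$ for each fixed $a$. So, for each fixed $a$, the triple $(s,u',v)$ is distributed as $(s,u,v)$.

(ii) Write $u=\cos\varphi$, $u'=\cos\varphi'$ and $a=\cos\psi$, with angles in $[0,\pi]$. By the law of cosines, $\varphi,\varphi',\psi$ are the sides of a spherical triangle, so $|\varphi-\varphi'|\le\psi$. Consider the unit vectors $e=(\sqrt t,0,\sqrt{1-t},0)$ and
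$$
 X(\varphi)=\Big(\sqrt s\cos\varphi,\ \sqrt s\sin\varphi,\ \sqrt{1-s}\,v,\ \sqrt{1-s}\sqrt{1-v^2}\Big).
$$
Then $z=\la e,X(\varphi)\ra$ and $z'=\la e,X(\varphi')\ra$. The curve $X$ has speed $\sqrt s\le1$, so (ii) follows from the triangle inequality on $\Sph^3$.
\end{proof}

\subsection{Ces\`aro kernels}
Let $A_n^\delta=\binom{n+\delta}{n}$ and $G_n^\delta=(A_n^\delta)^{-1}\sum_{k=0}^nA_{n-k}^\delta G_k$. With $F_w=\sum_nG_nw^n$, we have
\begin{equation}\label{eq:ces}
 \sum_{n=0}^\infty A_n^\delta G_n^\delta\,w^n=(1-w)^{-\delta-1}F_w,\qquad |w|<1 .
\end{equation}

\begin{thm}\label{thm:pos}
If $\delta\ge2\alpha+\gamma+4$, then $G_n^\delta(s,u)\ge0$ for all $n$, $s$ and $u$.
\end{thm}

\begin{proof}
Put $\sigma=\alpha+\lambda+1=2\alpha+\gamma+2$. Apply Lemma \ref{lem:beta}(i) with $p=\alpha+1$ and $q=\lambda+1$, and put $\zeta=ya+(1-y)z'$. This gives $\CP_r^\alpha(a)\CP_r^\lambda(z')=(1-r^2)\,\EE_y\CP_r^\sigma(\zeta)$. Insert this in \eqref{eq:gen} and compare the even powers of $r$ to obtain
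$$
 F_w=(1-w)\sum_{k=0}^\infty \EE_{v,a,b,y}\big[Z_{2k}^\sigma(\zeta)\big]w^k .
$$
By \eqref{eq:gasper}, the right side of \eqref{eq:ces} is $(1-w)^{-(\delta-\sigma-2)}$ times a series with nonnegative coefficients. Since $\delta\ge\sigma+2$, the first factor has nonnegative coefficients too.
\end{proof}

\begin{rem}
A one-variable input such as \eqref{eq:gasper} is to be expected here, since for $t=0$ the theorem is itself a statement on Ces\`aro means of Jacobi series. The positivity index printed in \cite{CFX} is smaller than ours by $2$. The argument given there yields the index above, which is the one stated in \cite{X}.
\end{rem}

Convergence rests on the following estimate.

\begin{prop}\label{prop:key}
For $|w|<1$,
$$
 \EE\,|F_w(s,u)|\le c\left(\frac{|1-w|}{1-|w|}\right)^{\lambda+\frac12}.
$$
\end{prop}

\begin{proof}
Write $w=r^2$ with $\operatorname{Re}r\ge0$, and put
$$
 h=2|1-r|,\qquad R=\frac{|1-r|}{1-|r|}.
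$$
Since $|1+r|\ge1$, we have $1\le R\le2|1-w|/(1-|w|)$. So it suffices to prove the bound $cR^{\lambda+\frac12}$.

\emph{One Poisson kernel.} Let $\sigma$ be $\alpha$ or $\lambda$, and write $x=\cos\theta$, so that $\mathrm{d}\omega_\sigma\le c\,\theta^{2\sigma}\dd\theta$. If $h<\theta\le\pi$, then
$$
 |1-re^{\pm i\theta}|\ge|1-e^{i\theta}|-|1-r|\ge\tfrac{2}{\pi}\theta-\tfrac12\theta\ge\tfrac18\theta .
$$
As $D_r(\cos\theta)=(1-re^{i\theta})(1-re^{-i\theta})$ and $|1-r^2|\le h$, it follows that
\begin{equation}\label{eq:tail}
 \int_{\theta>h}|\CP_r^\sigma|\dd\omega_\sigma\le c\,h\int_h^\infty\theta^{-2}\dd\theta= c .
\end{equation}
By orthogonality, $\|\CP_r^\sigma\|_{L^2(\omega_\sigma)}^2=\CP_{|r|^2}^\sigma(1)\le2(1-|r|)^{-2\sigma-1}$. Also $\omega_\sigma\{\theta\le2h\}\le c\,h^{2\sigma+1}$. Hence
\begin{equation}\label{eq:near}
 \omega_\sigma\{\theta\le2h\}^{\frac12}\,\|\CP_r^\sigma\|_{L^2(\omega_\sigma)}\le c\,R^{\sigma+\frac12}.
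\end{equation}
By \eqref{eq:tail}, \eqref{eq:near} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
 \|\CP_r^\sigma\|_{L^1(\omega_\sigma)}\le c\,R^{\sigma+\frac12}\le c\,R^{\lambda+\frac12}.
\end{equation}

\emph{The product.} Let $H(s,u,v)=\EE_{a,b}[\CP_r^\alpha(a)\CP_r^\lambda(z')]$. By Theorem \ref{thm:gen}, $F_w=\EE_vH$, so it suffices to bound $\EE|H|$. Let $\Omega$ be the set of $(s,u,v)$ on which $\arccos z\le2h$.

The function $H$ is $T_r$ applied to $\CP_r^\lambda(z)$ in the variable $u$. So \eqref{eq:Tr} and Lemma \ref{lem:z}(i) give $\EE|H|^2\le\|\CP_r^\lambda\|_{L^2(\omega_\lambda)}^2$. By the same lemma, $\Omega$ has probability $\omega_\lambda\{\theta\le 2h\}$. The Cauchy--Schwarz inequality and \eqref{eq:near} now yield
$$
 \EE\big[\one_\Omega|H|\big]\le c\,R^{\lambda+\frac12}.
$$

Outside $\Omega$, Lemma \ref{lem:z}(ii) forces $\arccos a>h$ or $\arccos z'>h$. Since $a$ and $z'$ are independent with distributions $\omega_\alpha$ and $\omega_\lambda$, \eqref{eq:tail} and \eqref{eq:L1} give
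\begin{align*}
 \EE\big[\one_{\Omega^c}|H|\big]
 &\le\EE\Big[\big(\one_{\arccos a>h}+\one_{\arccos z'>h}\big)\,|\CP_r^\alpha(a)|\,|\CP_r^\lambda(z')|\Big]\\
 &\le c\,\|\CP_r^\lambda\|_{L^1(\omega_\lambda)}+c\,\|\CP_r^\alpha\|_{L^1(\omega_\alpha)}\le c\,R^{\lambda+\frac12}. \qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:bdd}
If $\delta>\alpha+\gamma+\frac32$, then $\EE|G_n^\delta(s,u)|\le c$, with $c$ independent of $n$ and $t$.
\end{thm}

\begin{proof}
We have $G_0^\delta=1$. For $n\ge1$, apply Cauchy's formula to \eqref{eq:ces} on the circle $w=\frac{n}{n+1}e^{i\vartheta}$, $|\vartheta|\le\pi$. On this circle $|w|^{-n}\le e$ and $|1-w|\ge c\,(n^{-1}+|\vartheta|)$. Since $\delta>\lambda+\frac12$, Proposition \ref{prop:key} gives
$$
 A_n^\delta\,\EE|G_n^\delta|\le c\,n^{\lambda+\frac12}\int_{-\pi}^{\pi}\big(n^{-1}+|\vartheta|\big)^{\lambda-\frac12-\delta}\dd\vartheta\le c\,n^\delta .
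$$
The theorem follows because $A_n^\delta\ge c\,n^\delta$.
\end{proof}

\section{Fourier orthogonal series on the surface of the paraboloid}

Let $d\ge2$, $\beta\ge-\frac12$ and $\gamma>-1$. Write the points of $\VV_0^{d+1}$ as $(x,t)=(\sqrt t\,\xi,t)$ and $(y,s)=(\sqrt s\,\eta,s)$, with $\xi,\eta\in\Sph^{d-1}$. As in \cite{X}, the surface carries the measure $t^{\frac{d-1}2}\dd\xi\dd t$ and the weight $\varpi_{\beta,\gamma}(t)=t^\beta(1-t)^\gamma$. After normalization the weighted measure is
$$
 \mathrm{d}\tau(t)\dd\xi,\qquad\text{with}\quad\alpha=\beta+\tfrac{d-1}2,
$$
where $\mathrm{d}\xi$ has total mass one.

Let $\mathsf P_n$ be the reproducing kernel of the space of orthogonal polynomials of degree $n$ for this measure. The Ces\`aro mean $\mathsf S_n^\delta$ is the integral operator with kernel $\mathsf K_n^\delta=(A_n^\delta)^{-1}\sum_{k=0}^nA_{n-k}^\delta\mathsf P_k$.

\subsection{Orthogonal structure}
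Write $\CH_m=\CH_m^d$, and let $\Pi_m(\xi,\eta)$ be its reproducing kernel. We use only two properties of these spaces.
\begin{enumerate}
\item[(a)] Each element of $\CH_m$ is a combination of monomials of degrees $m,m-2,\ldots$, and each monomial of degree $k$ lies in $\CH_k\oplus\CH_{k-2}\oplus\cdots$.
\item[(b)] There is $\kappa\in[0,\alpha]$ such that, for each pair $\xi,\eta$, some probability measure $\rho$ on $[-1,1]$ satisfies $\Pi_m(\xi,\eta)=\int Z_m^\kappa\dd\rho$ for all $m$.
\end{enumerate}
In (b) we take $\kappa=\frac{d-2}2$ and the point mass at $\la\xi,\eta\ra$. The inequality $\kappa\le\alpha$ is the assumption $\beta\ge-\frac12$.

\begin{prop}\label{prop:transfer}
There are probability measures $\rho_{\xi,\eta}$ on $[-1,1]$ such that, with $G_n^\delta$ formed at the given $t$,
\begin{equation}\label{eq:KG}
 \mathsf K_n^\delta\big((x,t),(y,s)\big)=\int G_n^\delta(s,u)\dd\rho_{\xi,\eta}(u).
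\end{equation}
Moreover,
\begin{equation}\label{eq:KL1}
 \iint\big|\mathsf K_n^\delta\big((x,t),(y,s)\big)\big|\dd\eta\dd\tau(s)\le\EE\,|G_n^\delta(s,u)| .
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ run through an orthonormal basis of $\CH_m$. The functions $\phi_{m,j}(t)Y(\xi)$ are orthonormal, and by (a) they are polynomials in $(x,t)$ of degree at most $m+j$. Again by (a), a monomial of degree $k$ in $x$, multiplied by $t^l$, is a sum of terms $t^{m/2}t^{i+l}Y(\xi)$ with $m=k-2i$. For these terms $m+i+l\le k+l$. Thus the functions with $m+j\le n$ span the polynomials of degree at most $n$, and
$$
 \mathsf P_n\big((x,t),(y,s)\big)=\sum_{m+j=n}\phi_{m,j}(t)\phi_{m,j}(s)\,\Pi_m(\xi,\eta).
$$
By (b) and Lemma \ref{lem:beta}(ii), there is a probability measure $\rho_{\xi,\eta}$ with $\Pi_m(\xi,\eta)=\int Z_m^\alpha\dd\rho_{\xi,\eta}$ for all $m$. Comparison with \eqref{eq:Gn} proves \eqref{eq:KG}.

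For a polynomial $g=\sum_m g_mZ_m^\alpha$, the function $\int g\dd\rho_{\xi,\eta}=\sum_m g_m\Pi_m(\xi,\eta)$ is continuous in $\eta$, and its integral over $\eta$ is $g_0=\int g\dd\omega_\alpha$. By uniform approximation,
$$
 \iint g\dd\rho_{\xi,\eta}\dd\eta=\int g\dd\omega_\alpha\qquad\text{for all } g\in C[-1,1].
$$
Taking $g=|G_n^\delta(s,\cdot)|$ and integrating over $s$, we obtain \eqref{eq:KL1}.
\end{proof}

\subsection{Summability}

\begin{thm}\label{thm:surface}
Let $d\ge2$, $\beta\ge-\frac12$ and $\gamma\ge-\frac12$.
\begin{enumerate}
\item If $\delta\ge2\beta+\gamma+d+3$, then $\mathsf S_n^\delta f\ge0$ whenever $f\ge0$.
\item If $\delta>\beta+\gamma+\frac{d+2}2$, then $\mathsf S_n^\delta f\to f$ in norm for every $f\in L^p(\VV_0^{d+1};\varpi_{\beta,\gamma})$, $1\le p<\infty$, and uniformly for every $f\in C(\VV_0^{d+1})$.
\end{enumerate}
Furthermore, for all $\gamma>-1$, $\delta>\beta+\gamma+\frac{d+2}2$ and $f\in C(\VV_0^{d+1})$, we have $\mathsf S_n^\delta f(\xi,1)\to f(\xi,1)$ uniformly for $\xi\in\Sph^{d-1}$.
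\end{thm}

\begin{proof}
The two bounds on $\delta$ are $2\alpha+\gamma+4$ and $\alpha+\gamma+\frac32$. Part (1) follows from \eqref{eq:KG} and Theorem \ref{thm:pos}.

By \eqref{eq:KL1} and Theorem \ref{thm:bdd}, the integral of $|\mathsf K_n^\delta|$ in its second argument is bounded uniformly in $n$ and $(x,t)$. The kernel is symmetric, so by Schur's test the operators $\mathsf S_n^\delta$ are uniformly bounded on $L^p$ and on $C(\VV_0^{d+1})$. For a polynomial $f$ we have $\mathsf S_n^\delta f\to f$ uniformly, since $A_{n-k}^\delta/A_n^\delta\to1$ for each $k$. Polynomials are dense, and (2) follows.

When $t=1$, condition \eqref{eq:hyp} holds for every $\gamma>-1$. Hence $|\mathsf S_n^\delta f(\xi,1)|\le c\|f\|_\infty$, and the same density argument proves the last assertion.
\end{proof}

Since $\beta+\frac{d-1}2\ge0$, the range $\gamma\ge-\frac12$ contains the range $\gamma\ge\beta+\frac{d-1}2$ of \cite[Theorem 3.10]{X}.

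\section{Fourier orthogonal series on the solid paraboloid}

Let $d\ge2$, $\beta\ge0$, $\mu\ge0$ and $\gamma>-1$. On $\VV^{d+1}=\{(x,t):\|x\|^2\le t\le1\}$ consider the weight
$$
 W_{\beta,\gamma,\mu}(x,t)=t^\beta(1-t)^\gamma(t-\|x\|^2)^{\mu-\frac12}.
$$
Write $x=\sqrt t\,\xi$ with $\xi$ in the unit ball $\BB^d$. Let $\mathrm{d}\xi$ now denote the probability measure on $\BB^d$ with density proportional to $(1-\|\xi\|^2)^{\mu-\frac12}$. After normalization, $W_{\beta,\gamma,\mu}\dd x\dd t$ becomes
$$
 \mathrm{d}\tau(t)\dd\xi,\qquad\text{with}\quad\alpha=\beta+\mu+\tfrac{d-1}2 .
$$
Let $\mathbf S_n^\delta$ be the Ces\`aro means of the corresponding Fourier orthogonal series.

\begin{thm}\label{thm:solid}
Let $d\ge2$, $\beta\ge0$, $\mu\ge0$ and $\gamma\ge-\frac12$.
\begin{enumerate}
\item If $\delta\ge2\beta+2\mu+\gamma+d+3$, then $\mathbf S_n^\delta f\ge0$ whenever $f\ge0$.
\item If $\delta>\beta+\mu+\gamma+\frac{d+2}2$, then $\mathbf S_n^\delta f\to f$ in norm for every $f\in L^p(\VV^{d+1};W_{\beta,\gamma,\mu})$, $1\le p<\infty$, and uniformly for every $f\in C(\VV^{d+1})$.
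\end{enumerate}
Furthermore, for all $\gamma>-1$, $\delta>\beta+\mu+\gamma+\frac{d+2}2$ and $f\in C(\VV^{d+1})$, we have $\mathbf S_n^\delta f(x,1)\to f(x,1)$ uniformly for $x\in\BB^d$.
\end{thm}

\begin{proof}
Let $\CH_m$ be the space of orthogonal polynomials of degree $m$ for $\mathrm{d}\xi$ on $\BB^d$, and let $\Pi_m$ be its reproducing kernel. Property (a) holds because the measure is invariant under $\xi\mapsto-\xi$.

For (b), apply Lemma \ref{lem:add} with $(\frac{d-2}2,\mu-\frac12)$ in place of $(\alpha,\gamma)$. For these parameters, the functions $\phi_{k,j}(\|\xi\|^2)Y(\xi/\|\xi\|)$ with $k+2j=m$, where $Y$ runs through an orthonormal basis of $\CH_k^d$, form an orthonormal basis of $\CH_m$. So \eqref{eq:add} is the addition formula on the ball \cite{X99}:
$$
 \Pi_m(\xi,\eta)=\int Z_m^{\mu+\frac{d-1}2}\Big(\la\xi,\eta\ra+v\sqrt{1-\|\xi\|^2}\sqrt{1-\|\eta\|^2}\Big)\dd\omega_{\mu-\frac12}(v).
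$$
This is (b) with $\kappa=\mu+\frac{d-1}2$, and $\kappa\le\alpha$ because $\beta\ge0$.

The proofs of Proposition \ref{prop:transfer} and Theorem \ref{thm:surface} used only (a), (b) and the product form $\mathrm{d}\tau(t)\dd\xi$ of the measure, so they apply unchanged. The bounds on $\delta$ are again $2\alpha+\gamma+4$ and $\alpha+\gamma+\frac32$.
\end{proof}

\end{document}
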